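\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ak}{\mathfrak{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Dahlberg's theorem in higher co-dimension]
{A short proof of Dahlberg's theorem in higher co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
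David, Feneuil, and Mayboroda attached a degenerate elliptic operator to the
complement of a $d$-dimensional Lipschitz graph in $\R^n$, $d<n-1$, and showed
that its harmonic measure is $A^\infty$ with respect to the Hausdorff measure
when the Lipschitz constant is small. We give a short proof of this theorem,
valid for any Lipschitz constant. The $A^\infty$ inequality is read off from one
integral identity for the logarithm of a positive solution, and the error term in
this identity is bounded by Plancherel's theorem.

\medskip\noindent
{\sc R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de David, Feneuil et Mayboroda sur
la mesure harmonique des graphes lipschitziens de codimension au moins $2$. Elle
repose sur une identit\'e int\'egrale pour le logarithme d'une solution positive
et sur le th\'eor\`eme de Plancherel.
\end{abstract}

\maketitle

\noindent{\bf Key words/Mots cl\'es.}
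Harmonic measure in higher co-dimension, degenerate elliptic operators, Lipschitz
graphs, $A^\infty$ weights.

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

Dahlberg \cite{Da} proved in 1977 that harmonic measure and surface measure are
quantitatively equivalent on the boundary of a Lipschitz domain. A Lipschitz graph
$\Gamma\subset\R^n$ of dimension $d<n-1$ is invisible to the Laplacian. David,
Feneuil, and Mayboroda \cite{DFM1} therefore turned to operators whose
coefficients grow like $\dist(\cdot,\Gamma)^{d+1-n}$, and constructed a harmonic
measure for them. In \cite{DFM2} they exhibited explicit operators of this kind for
which Dahlberg's theorem holds, provided that the Lipschitz constant is small.

The proof in \cite{DFM2} has four parts. A nearly isometric change of variables
flattens $\Gamma$. Tolsa's theorem on $\alpha$-numbers \cite{To} controls the new
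coefficients. A square function estimate is then established for solutions.
Finally, this estimate is converted into the $A^\infty$ property by the method of
good covers of \cite{KKPT,DPP}, which relies on the doubling and change of pole
properties of harmonic measure. The result was extended to uniformly rectifiable
sets by David and Mayboroda \cite{DM} and by Feneuil \cite{Fe}. Feneuil's proof is
the simplest one that we know, and the closest to ours. Drawing on \cite{DEM}, he
replaces the change of variables by the Newtonian field $H$ of the surface measure,
which is divergence free off $\Gamma$. The other three parts remain.

The purpose of this paper is to prove the theorem of \cite{DFM2} with none of the
four parts. We keep the field $H$, and use also that its flux through $\Gamma$ is a
multiple of the surface measure. Let $u>0$ be a solution and $v=\log u$. Pairing
$\nabla v$ with $H$ gives the boundary integral of $v$. Pairing the equation for $v$
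with a suitable regularized distance gives nearly the same expression, and a term
quadratic in $\nabla v$ whose sign allows it to absorb the difference. So the
boundary average of $\log u$ is controlled by the value of $\log u$ at one interior
point, and this is already the $A^\infty$ condition. Apart from the definition of
harmonic measure, the only fact about solutions that we need is the interior
Harnack inequality.

Several ingredients are borrowed. The comparison of $H$ with the gradient of a
regularized distance is due to Feneuil: for the distance $D_\alpha$ below,
Proposition~\ref{PT} is a version of the geometric lemma of \cite{Fe}, and only its
proof is different. Approximation by flat measures and quotients of regularized
distances come from \cite{DFM2,DEM,Fe}, and the Fourier estimates of
Section~\ref{Sflat} are elementary relatives of those of Dorronsoro \cite{Do} and
Tolsa \cite{To}. Dividing a test function by $u$ is Moser's device \cite{Mo}, and
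logarithmic descriptions of $A^\infty$ are classical \cite{Hr,FKP}. The field $H$
and the logarithm of the Green function appear together in \cite{DFM3}, where the
$A^\infty$ property is an input. What we have not seen elsewhere is the direct
derivation of $A^\infty$ given in Section~\ref{Slog}.

\subsection{Main results. Harmonic measure and the $A^\infty$ condition}

Fix integers $1\le d<n-1$, and set $m=n-d-1\geq1$. Given a Lipschitz function
$\varphi:\R^d\to\R^{n-d}$, write
\[
\Phi(x)=(x,\varphi(x)),\qquad \Gamma=\Phi(\R^d),\qquad \Omega=\R^n\sm\Gamma,\qquad
\delta(X)=\dist(X,\Gamma),
\]
and $B_\Gamma(x_0,\rho)=\Gamma\cap B(x_0,\rho)$. Let $\sigma$ be the image under
$\Phi$ of a measure $J(x)\,dx$. We assume that, for some $\Lambda\geq1$,
\begin{equation}\label{Lambda}
\operatorname{Lip}(\varphi)\le\Lambda \quad\text{and}\quad \Lambda^{-1}\le J\le\Lambda.
\end{equation}
By the area formula this covers $\sigma=\cH^d_{|\Gamma}$, for which
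$1\le J\le(1+\operatorname{Lip}(\varphi)^2)^{d/2}$. For $\tau\in(0,1)$, a
$\tau$-corkscrew point for $B_\Gamma(x_0,\rho)$, $x_0\in\Gamma$, is a point $A$ with
$\tau\rho\le\delta(A)\le|A-x_0|\le\rho$.

Consider $L=-\diver\Ak\nabla$, where $\Ak$ is a real measurable matrix on $\Omega$
and
\begin{equation}\label{ell}
\delta^m\,|\Ak\xi\cdot\zeta|\le C_1|\xi||\zeta|,\qquad
\delta^m\,\Ak\xi\cdot\xi\ge C_1^{-1}|\xi|^2\qquad\text{for }\xi,\zeta\in\R^n.
\end{equation}
The harmonic measure of $L$ is constructed in \cite[Chapter 9]{DFM1}. It is a
family of Borel probability measures $\omega^X$ on $\Gamma$, $X\in\Omega$, with the
following property. If $f$ is Lipschitz and compactly supported on $\Gamma$, then
$u_f(X)=\int f\,d\omega^X$ is a weak solution of $Lu_f=0$ in $\Omega$, it extends
continuously to $\R^n$ with $u_f=f$ on $\Gamma$, and
\begin{equation}\label{energy}
\int_\Omega|\nabla u_f|^2\,\delta^{-m}\,dX<\infty.
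\end{equation}

The operators of \cite{DFM2} are $L=-\diver D^{-m}\nabla$, where either
\begin{equation}\label{Dalpha}
D(X)=D_\alpha(X)=\Big(\int_\Gamma|X-y|^{-d-\alpha}\,d\sigma(y)\Big)^{-1/\alpha}
\quad\text{for some }\alpha>0,
\end{equation}
or
\begin{equation}\label{DE}
d=1\quad\text{and}\quad D=\delta.
\end{equation}

\begin{theorem}\label{Main}
Assume \eqref{Lambda}, and let $L=-\diver D^{-m}\nabla$ with $D$ as in
\eqref{Dalpha} or \eqref{DE}. If $A$ is a $\tau$-corkscrew point for
$B_\Gamma=B_\Gamma(x_0,\rho)$ and $E\subset B_\Gamma$ is a Borel set, then
\begin{equation}\label{logbound}
\frac{\sigma(E)}{\sigma(B_\Gamma)}\le\frac{C}{\log\big(1+1/\omega^A(E)\big)},
\end{equation}
where the right-hand side is $0$ if $\omega^A(E)=0$, and $C$ depends only on $n$,
$d$, $\Lambda$, $\alpha$, and $\tau$. In particular, the harmonic measure is
$A^\infty$ with respect to $\sigma$: for each $\eps\in(0,1)$ there is
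$\eta\in(0,1)$, depending only on $\eps$ and the same parameters, such that
\begin{equation}\label{Ainfty}
\frac{\omega^A(E)}{\omega^A(B_\Gamma)}<\eta\quad\Longrightarrow\quad
\frac{\sigma(E)}{\sigma(B_\Gamma)}<\eps.
\end{equation}
\end{theorem}

Since $\omega^A(B_\Gamma)\le1$, \eqref{Ainfty} is immediate from \eqref{logbound}.
The main theorem of \cite{DFM2} is \eqref{Ainfty} for $\sigma=\cH^d_{|\Gamma}$ and
$\operatorname{Lip}(\varphi)$ small, in which case we may take $\Lambda=2^{d/2}$.
Other forms of the $A^\infty$ condition are discussed in Remark~\ref{Rforms}. We do
not treat the general uniformly rectifiable sets of \cite{DM,Fe}.

\subsection{Main results. A sufficient condition for absolute continuity}

The Newtonian field of $\sigma$ is
\begin{equation}\label{defH}
H(X)=\int_\Gamma\frac{X-y}{|X-y|^n}\,d\sigma(y),\qquad X\in\Omega.
\end{equation}
The integral converges because $d<n-1$.

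\begin{definition}
For a function $F$ on $\Omega$, we write $F\in CM(M)$ when
\[
\int_{B(x_0,\rho)}|F|^2\,\delta^{d-n}\,dX\le M\rho^d
\qquad\text{for all $x_0\in\Gamma$ and $\rho>0$.}
\]
\end{definition}

\begin{theorem}\label{Tlog}
Assume \eqref{Lambda} and \eqref{ell}. Suppose that there are a function
$T\in W^{1,2}_{loc}(\Omega)$ and a constant $C_2$ such that
\begin{equation}\label{hypT}
C_2^{-1}\delta\le T\le C_2\delta\qquad\text{and}\qquad
\delta^m(\Ak^{t}\nabla T-H)\in CM(C_2),
\end{equation}
where $\Ak^t$ is the transpose of $\Ak$. Then the harmonic measure of
$L=-\diver\Ak\nabla$ satisfies \eqref{logbound}, with $C$ depending only on $n$,
$d$, $\Lambda$, $C_1$, $C_2$, and $\tau$.
\end{theorem}

\begin{proposition}\label{PT}
Assume \eqref{Lambda}, and let $D$ be as in \eqref{Dalpha} or \eqref{DE}. Then
$\Ak=D^{-m}I$ satisfies \eqref{ell}, and some $T\in C^\infty(\Omega)$ satisfies
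\eqref{hypT}. The constants depend only on $n$, $d$, $\Lambda$, and $\alpha$.
\end{proposition}

Theorem~\ref{Main} is the combination of these two statements.

\subsection{Organization of the paper}

In Section~\ref{Sflat} we compare potentials of $\sigma$ with potentials of flat
measures, and in Section~\ref{Scollect} we deduce Proposition~\ref{PT}.
Section~\ref{Slog} contains the proof of Theorem~\ref{Tlog}; it uses nothing from
the earlier sections except the coordinates of Subsection~\ref{SScoord}.

The symbols $\lesssim$ and $\approx$ denote inequalities up to constants that depend
only on the parameters of the statement being proved. All our statements are
invariant under translations and dilations, so it is enough to consider one ball.
From now on,
\[
0\in\Gamma\qquad\text{and}\qquad B=B(0,2).
\]

\section{Comparison with flat measures}\label{Sflat}

\subsection{Coordinates}\label{SScoord}

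Each $X\in\Omega$ has a unique expression
\[
X=(x,\varphi(x)+re),\qquad x\in\R^d,\quad r>0,\quad e\in\Sp^m\subset\R^{n-d},
\]
and $dX=r^m\,dx\,dr\,de$. On $B$ we have $|x|<2$ and $r\le2+2\Lambda$. Set
$w(h)=r^{-1}[\varphi(x+rh)-\varphi(x)]$ for $h\in\R^d$, so that
$X-\Phi(x+rh)=r(-h,e-w(h))$. Notice that
\begin{equation}\label{cone}
|(-h,e-z)|\approx1+|h|\qquad\text{whenever } |z|\le\Lambda|h|,
\end{equation}
because then $1\le|e-z|+\Lambda|h|$. In particular $\delta(X)\approx r$.

A \emph{kernel of order} $s>0$ is a smooth function $K$ on $\R^n\sm\{0\}$, scalar or
vector valued, that is homogeneous of degree $-d-s$. For such a kernel,
\begin{equation}\label{conv}
K*\sigma(X)=r^{-s}\int_{\R^d}K(-h,e-w(h))\,J(x+rh)\,dh.
\end{equation}
By \eqref{cone}, this gives
\begin{equation}\label{size}
|K*\sigma|\lesssim\delta^{-s}\qquad\text{and}\qquad
\int_\Gamma|X-y|^{-d-s}\,d\sigma(y)\approx\delta(X)^{-s}.
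\end{equation}
Hence $D_\alpha\approx\delta$, and $|H|\lesssim\delta^{-m}$ since the kernel in
\eqref{defH} has order $m$.

\subsection{The approximating flat measures}

Set $\|F\|_B^2=\int_B|F|^2\delta^{d-n}\,dX$. In our coordinates,
$\delta^{d-n}dX\approx dx\,\frac{dr}{r}\,de$.

\begin{lemma}\label{Lflat}
To each $X\in B\cap\Omega$ one can attach a $d$-plane $P_X$ and a measure
$\mu_X=\theta(X)\cH^d_{|P_X}$, with $\theta(X)\approx1$ and
$\ell(X):=\dist(X,P_X)\approx\delta(X)$, so that the following holds. For every
kernel $K$ of order $s>0$, the function
\[
F_K(X)=\delta(X)^s\big[K*\sigma(X)-K*\mu_X(X)\big]
\]
satisfies $\|F_K\|_B\le C(n,d,\Lambda,K)$. If $d=1$, then also
$\|1-\ell/\delta\|_B\le C(n,\Lambda)$.
\end{lemma}

\begin{proof}
{\bf Step 1: localization.}
Let $\chi:\R^d\to[0,1]$ be $1$-Lipschitz, with $\chi=1$ for $|x|\le4$ and $\chi=0$
for $|x|\ge5$. Replace $\varphi$ by $\chi\varphi$ and $J$ by $1+\chi(J-1)$. Then
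\eqref{Lambda} holds with $6\Lambda$. On $B$, the distance $\delta$ is unchanged and
$K*\sigma$ changes by $O(1)$. Since
$\|\delta^s\|_B^2\lesssim\int_0^{2+2\Lambda}r^{2s-1}dr\lesssim1$, this is harmless.
We may therefore assume that $\varphi$ has compact support and
\[
\|\nabla\varphi\|_{L^2(\R^d)}+\|J-1\|_{L^2(\R^d)}\lesssim1.
\]

{\bf Step 2: a pointwise bound.}
Let $G(z)=\int_0^\infty(4\pi t)^{-d/2}e^{-t-|z|^2/4t}\,dt$ be the Bessel kernel on
$\R^d$. It is positive, has integral $1$, and $\widehat G(\xi)=(1+|\xi|^2)^{-1}$.
Write $g_r(x)=\int G(z)g(x+rz)\,dz$.

For $X=(x,\varphi(x)+re)$, let $a=(\nabla\varphi)_r(x)$, a linear map of norm at
most $\Lambda$. We define $\mu_X$ as the image of the measure $J_r(x)\,dy$ under the
affine map $y\mapsto(y,\varphi(x)+a(y-x))$. Then $\theta(X)\approx1$, and
$\ell(X)\approx r$ by \eqref{cone}. The errors of approximation are
\[
\beta_h(x,r)=w(h)-ah\qquad\text{and}\qquad\gamma_h(x,r)=J_r(x+rh)-J_r(x).
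\]
Set $k(h)=K(-h,e-ah)$. Formula \eqref{conv}, for $\sigma$ and for $\mu_X$, shows that
$r^s[K*\sigma(X)-K*\mu_X(X)]$ equals
\[
\int\big[K(-h,e-w(h))-k(h)\big]J(x+rh)\,dh+\int k(h)\big[J(x+rh)-J_r(x)\big]\,dh.
\]
By \eqref{cone} and the mean value theorem, the first bracket is
$O(|\beta_h|(1+|h|)^{-d-s-1})$. By \eqref{cone} again, $k$ and its first two
derivatives are $O((1+|h|)^{-d-s})$. Hence $k=G*(k-\Delta k)$ and $\int\Delta k=0$,
and by Fubini's theorem the second integral is $\int(k-\Delta k)(h)\,\gamma_h\,dh$.
Thus
\begin{equation}\label{pointwise}
|F_K(X)|\lesssim\int_{\R^d}\Big(\frac{|\beta_h(x,r)|}{1+|h|}+|\gamma_h(x,r)|\Big)
\frac{dh}{(1+|h|)^{d+s}}.
\end{equation}

{\bf Step 3: Plancherel's theorem.}
For a function $F(x,r)$, set
$\|F\|_*^2=\int_0^\infty\!\int_{\R^d}|F|^2\,dx\,\frac{dr}{r}$, so that
$\|F\|_B\lesssim\|F\|_*$. If the Fourier transform of $F$ in $x$ is
$M(r\xi)\widehat g(\xi)$, then
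\begin{equation}\label{Planch}
\|F\|_*^2\le\|g\|_{L^2}^2\,\sup_{\xi\ne0}\int_0^\infty|M(r\xi)|^2\,\frac{dr}{r}.
\end{equation}
Fix $h$ and let $\lambda=1+|h|$. The function $\gamma_h$ has this form with $g=J-1$,
and so does $\beta_h/\lambda$ with $\widehat g=|\xi|\widehat\varphi$. The respective
multipliers are
\[
M(\zeta)=\frac{e^{ih\cdot\zeta}-1}{1+|\zeta|^2}\qquad\text{and}\qquad
M(\zeta)=\frac1{\lambda|\zeta|}
\Big(e^{ih\cdot\zeta}-1-\frac{ih\cdot\zeta}{1+|\zeta|^2}\Big).
\]
Both satisfy $|M(\zeta)|\le2\min(\lambda|\zeta|,1,|\zeta|^{-1})$, because
$|e^{it}-1|\le\min(|t|,2)$ and $|e^{it}-1-it|\le t^2/2$. Therefore
\begin{equation}\label{betagamma}
\lambda^{-1}\|\beta_h\|_*+\|\gamma_h\|_*\lesssim(1+\log\lambda)^{1/2}.
\end{equation}
Now \eqref{pointwise} and Minkowski's inequality give $\|F_K\|_B\lesssim1$.

{\bf Step 4: the Euclidean distance when $d=1$.}
The numbers $\delta/r$ and $\ell/r$ are the minima over $h$ of $|(-h,e-w(h))|$ and
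$|(-h,e-ah)|$. Both minima are attained in $[-1,1]$, as we see by comparing with
$h=0$. So $|1-\ell/\delta|\lesssim\sup_{|h|\le1}|\beta_h|$. The Lipschitz function
$h\mapsto\beta_h$ vanishes at $0$, and its derivative on $[-1,1]$ has Fourier
coefficients
\[
q_j(x,r)=\frac12\int_{-1}^1\big[\varphi'(x+rh)-a\big]e^{-i\pi jh}\,dh.
\]
Integrating the Fourier series term by term, we get
\[
\sup_{|h|\le1}|\beta_h|\le|q_0|+\sum_{j\ne0}\frac{|q_j|}{|j|}.
\]
Here $q_0=(\beta_1-\beta_{-1})/2$ is controlled by \eqref{betagamma}. For $j\neq0$,
\eqref{Planch} applies to $q_j$ with $g=\varphi'$ and
$M(\zeta)=\sin(\zeta-\pi j)/(\zeta-\pi j)$, and gives
\[
\|q_j\|_*^2\lesssim\int_\R\frac{\sin^2\zeta}{(\zeta-\pi j)^2}\,\frac{d\zeta}{|\zeta|}
\le\int_{|\zeta|\le|j|}\frac{d\zeta}{4j^2}
+\frac1{|j|}\int_\R\frac{\sin^2t}{t^2}\,dt\lesssim\frac1{|j|}.
\]
Since $\sum_{j\neq0}|j|^{-3/2}<\infty$, the lemma follows.
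\end{proof}

\section{The regularized distance $T$}\label{Scollect}

\begin{proof}[Proof of Proposition~\ref{PT}]
Condition \eqref{ell} holds because $D\approx\delta$. For $s>0$, set
\[
c_s=\int_{\R^d}(1+|z|^2)^{-\frac{d+s}2}\,dz\qquad\text{and}\qquad
R_s(X)=\frac1{c_s}\int_\Gamma|X-y|^{-d-s}\,d\sigma(y).
\]
These functions are smooth in $\Omega$, and $R_s\approx\delta^{-s}$ by \eqref{size}.

For two functions on $B\cap\Omega$, write $F\simeq F'$ when
$\|F\|_\infty+\|F'\|_\infty+\|F-F'\|_B\lesssim1$. Such relations can be added and
multiplied. They can also be raised to real powers when $F\approx F'\approx1$.

Take $P_X$, $\theta$, and $\ell$ from Lemma~\ref{Lflat}, and let $\nu(X)$ be the unit
vector normal to $P_X$ that points from $P_X$ to $X$. If we freeze $X$ and replace
$\sigma$ by $\mu_X$, then $R_s$ becomes $\theta(X)\dist(\cdot,P_X)^{-s}$. Also $H(X)$
becomes $c_{m+1}\theta\ell^{-m}\nu$, as its tangential part vanishes by symmetry.
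We apply Lemma~\ref{Lflat} to the kernels of $R_s$, $\nabla R_s$, and $H$, whose
orders are $s$, $s+1$, and $m$. This yields
\begin{equation}\label{flatrel}
\ell^sR_s\simeq\theta,\qquad \ell\,\frac{\nabla R_s}{R_s}\simeq-s\nu,\qquad
\ell^mH\simeq c_{m+1}\theta\nu.
\end{equation}
Moreover,
\begin{equation}\label{Drel}
\ell^mD^{-m}\simeq\kappa\,\theta^p.
\end{equation}
In case \eqref{Dalpha} this holds with $p=m/\alpha$ and $\kappa=c_\alpha^p$, because
$D^{-m}=(c_\alpha R_\alpha)^p$. In case \eqref{DE} it holds with $p=0$ and
$\kappa=1$, by the last assertion of Lemma~\ref{Lflat}.

So we want $T$ to behave like a multiple of $\theta^{1-p}\ell$, and we take
\[
T=\kappa^{-1}c_{m+1}\,R_1^{3-2p}\,R_2^{p-2}.
\]
This formula does not depend on the ball $B$. Since $(3-2p)+2(p-2)=-1$ and
$(3-2p)+(p-2)=1-p$, we have $T\approx\delta$ on $\Omega$, and \eqref{flatrel} gives
\[
\frac T\ell\simeq\kappa^{-1}c_{m+1}\theta^{1-p}\qquad\text{and}\qquad
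\ell\,\frac{\nabla T}T\simeq\nu.
\]
Multiplying these two relations and \eqref{Drel}, we find that
\[
\ell^mD^{-m}\nabla T\simeq c_{m+1}\theta\nu\simeq\ell^mH.
\]
As $\ell\approx\delta$, this says that $\|\delta^m(D^{-m}\nabla T-H)\|_B\lesssim1$.
By translation and dilation, \eqref{hypT} follows.
\end{proof}

\section{From the logarithm of a solution to the $A^\infty$ property}\label{Slog}

We first compute the flux of $H$ through $\Gamma$.

\begin{lemma}\label{Lflux}
Let $g$ be continuous and compactly supported in $\R^n$, with
$g\in W^{1,1}_{loc}(\Omega)$ and $\int_\Omega|\nabla g|\,\delta^{-m}dX<\infty$. Then
\[
|\Sp^{n-1}|\int_\Gamma g\,d\sigma=-\int_\Omega H\cdot\nabla g\,dX.
\]
\end{lemma}

\begin{proof}
By \eqref{size}, $|\nabla g(X)|\,|X-y|^{1-n}$ is integrable on $\Omega\times\Gamma$.
So for $\sigma$-almost every $y$, $\nabla g$ is integrable along almost every ray
$\{y+tz:t>0\}$, $z\in\Sp^{n-1}$. Almost every such ray misses $\Gamma$, because the
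radial projection of $\Gamma\sm\{y\}$ has dimension at most $d<n-1$. The continuous
Sobolev function $g$ is locally absolutely continuous along almost every ray that
lies in $\Omega$. Hence $g(y)=-\int_0^\infty\nabla g(y+tz)\cdot z\,dt$ for almost
every $z$. Integrating in $z$ gives
\[
|\Sp^{n-1}|\,g(y)=-\int_\Omega\nabla g(X)\cdot\frac{X-y}{|X-y|^n}\,dX,
\]
and it remains to integrate in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlog}]
We may assume that $B_\Gamma=B_\Gamma(0,1)$, so that $\sigma(B_\Gamma)\approx1$. Let
$f\geq0$ be Lipschitz and compactly supported on $\Gamma$. The main point is to show
that
\begin{equation}\label{claim}
u_f(A)\le1\quad\Longrightarrow\quad\int_{B_\Gamma}\log(1+f)\,d\sigma\lesssim1.
\end{equation}
Assume that $u_f(A)\le1$, and set
\[
u=1+u_f,\qquad v=\log u\geq0,\qquad V=\Ak^t\nabla T-H.
\]
Integrals with no specified measure are taken over $\Omega$, with respect to $dX$.

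\medskip
{\bf Step I: size of $v$.}
On each ball $B(X,\delta(X)/2)$, a constant multiple of $L$ is uniformly elliptic.
By Moser's Harnack inequality (\cite{Mo}, or \cite[Theorem 8.20]{GT}), the
oscillation of $v$ on $B(X,\delta(X)/8)$ is therefore at most a constant that depends
on $n$ and $C_1$.

Let $X=(x,\varphi(x)+re)\in B\cap\Omega$. Moving $r$ to $1$, with $x$ and $e$ fixed,
requires $O(1+|\log r|)$ such balls. Since $\Sp^m$ is connected, any two points of
$\{|x|\le2,\ r=1\}$ are joined by $O(1)$ such balls. We apply this to $X$ and to $A$.
As $v(A)\le\log2$, we get $v(X)\lesssim1+|\log r|$. Because
$\delta^{-m}dX\approx dx\,dr\,de$, it follows that
\begin{equation}\label{vsize}
\int_B(1+v)\,\delta^{-m}\lesssim\int_0^{2+2\Lambda}(1+|\log r|)\,dr\lesssim1.
\end{equation}
Next, \eqref{hypT} says that $\int_B|V|^2\delta^{m-1}\lesssim1$. Also
$|\nabla T|\lesssim1+\delta^m|V|$ by \eqref{ell} and \eqref{size}, and
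$|\nabla v|\le|\nabla u_f|$. With \eqref{energy} and \eqref{vsize}, this shows that
\begin{equation}\label{finite}
\int_B\big(1+|\nabla v|^2+|\nabla T|^2\big)\,\delta^{-m}<\infty.
\end{equation}
We use \eqref{finite} only to know that the integrals below converge absolutely.

\medskip
{\bf Step II: the identity.}
Fix $\psi\in C_0^\infty(B)$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. For
$\eps>0$, the function $g_\eps=(T-\eps)_+\psi^2$ is bounded, lies in $W^{1,2}$, and
has compact support in $\Omega$. Testing $Lu=0$ against $g_\eps/u$ gives
\[
\int g_\eps\,\Ak\nabla v\cdot\nabla v=\int\Ak\nabla v\cdot\nabla g_\eps.
\]
Let $\eps\to0$. By \eqref{finite} and dominated convergence,
\[
I:=\int T\psi^2\,\Ak\nabla v\cdot\nabla v
=\int\psi^2\,\nabla v\cdot\Ak^t\nabla T+2\int T\psi\,\Ak\nabla v\cdot\nabla\psi,
\]
and $I<\infty$. On the other hand, Lemma~\ref{Lflux} applies to $v\psi^2$, by
\eqref{finite}, and gives
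\[
|\Sp^{n-1}|\int_\Gamma v\psi^2\,d\sigma
=-\int\psi^2\,\nabla v\cdot H-2\int v\psi\,H\cdot\nabla\psi.
\]
The sum of the last two equalities is
\begin{multline}\label{identity}
|\Sp^{n-1}|\int_\Gamma v\psi^2\,d\sigma+I\\
=\int\psi^2\,\nabla v\cdot V+2\int T\psi\,\Ak\nabla v\cdot\nabla\psi
-2\int v\psi\,H\cdot\nabla\psi.
\end{multline}
Notice that $I\approx\int\psi^2|\nabla v|^2\delta^{1-m}$. By the Cauchy--Schwarz
inequality, the right-hand side of \eqref{identity} is at most a constant times
\[
I^{1/2}\Big(\int_B|V|^2\delta^{m-1}\Big)^{1/2}
+I^{1/2}\Big(\int_B\delta^{1-m}\Big)^{1/2}+\int_Bv\,\delta^{-m}
\lesssim I^{1/2}+1,
\]
where we used \eqref{hypT}, $m\geq1$, and \eqref{vsize}. Thus
$|\Sp^{n-1}|\int_\Gamma v\psi^2\,d\sigma\le C+CI^{1/2}-I\le C+C^2/4$. Since
$v=\log(1+f)\geq0$ on $\Gamma$, this proves \eqref{claim}.

\medskip
{\bf Step III: conclusion.}
Let $E\subset B_\Gamma$ be a Borel set, let $\eta>\omega^A(E)$, and let $F\subset E$
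be compact and nonempty. The functions $f_k=\eta^{-1}(1-k\dist(\cdot,F))_+$ decrease
to $\eta^{-1}\mathbf 1_F$. So $u_{f_k}(A)\le1$ for large $k$, and \eqref{claim} gives
\[
\sigma(F)\log(1+1/\eta)\lesssim1.
\]
We take the supremum over $F$, let $\eta$ decrease to $\omega^A(E)$, and obtain
\eqref{logbound}. This completes the proof of Theorem~\ref{Tlog}, and of
Theorem~\ref{Main}.
\end{proof}

\begin{remark}\label{Rforms}
The other usual forms of the $A^\infty$ condition follow from \eqref{Ainfty} and the
general theory, exactly as they do in \cite{DFM2}. Let
$B'_\Gamma=B_\Gamma(x',\rho')\subset B_\Gamma$ have a corkscrew point $A'$, and let
$E\subset B'_\Gamma$ be a Borel set. If $A\notin B(x',2\rho')$, the change of pole
formula \cite[Chapter 11]{DFM1} states that
$\omega^{A'}(E)\approx\omega^A(E)/\omega^A(B'_\Gamma)$. Otherwise $\rho'\approx\rho$,
and $\omega^{A'}(E)\lesssim\omega^A(E)$ by Harnack's inequality. In both cases,
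Theorem~\ref{Main} for $B'_\Gamma$ shows that \eqref{Ainfty} holds on $B'_\Gamma$ with
the fixed pole $A$. The measure $\omega^A$ is doubling on these balls
\cite[Chapter 11]{DFM1}, and for doubling measures the $A^\infty$ relation is
symmetric \cite{CF}. In particular, $\omega^A$ and $\sigma$ are mutually absolutely
continuous.
\end{remark}

\begin{remark}
Theorem~\ref{Tlog} also contains the sufficient condition for $A^\infty$ that
\cite{DFM2} gives on $\R^n\sm\R^d$. There $X=(x,t)$, $\sigma$ is the Lebesgue
measure, and $\Ak=|t|^{-m}\A$. The last $n-d$ rows of $\A$ are assumed to be
$(0,\,bI_{n-d})+\C$, where $b\approx1$ and both $|t|\nabla b$ and $\C$ lie in
$CM(M)$. With $T=c_{m+1}|t|/b$ and $H=c_{m+1}|t|^{-m-1}(0,t)$, we have
\[
|t|^m\,|\Ak^t\nabla T-H|\lesssim|\C|+|t||\nabla b|,
\]
so \eqref{hypT} holds.
\end{remark}

\end{document}
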